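\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\ZZ{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Abelian varieties over geometric fields]
{A short proof of Zarhin's theorem on abelian varieties over
geometric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an abelian variety with endomorphism ring $\Z$ over a
finitely generated extension of $\bar{\F}_p$. Zarhin proved that the
Galois modules $V_{\ell}(X)$, and almost all the modules $X_{\ell}$,
are absolutely simple. We obtain this from the same arithmetic input
by a single eigenvector argument.
\end{abstract}

\maketitle

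\section{Introduction}

Let $X$ and $Y$ be abelian varieties over a field $K$ of
characteristic $p>0$, with absolute Galois group $\Gal(K)$. The
symbols $\Hom_K(X,Y)$ and $\End_K(X)$ refer to homomorphisms defined
over $K$. The letter $\ell$ always denotes a prime other than $p$.
The group $\Gal(K)$ acts on the rational Tate module $V_{\ell}(X)$
and on the group $X_{\ell}$ of $\ell$-torsion points. These are
vector spaces of dimension $2\dim(X)$ over $\Q_{\ell}$ and
$\F_{\ell}$ respectively \cite{Mumford}. A module over a field $k$ is
{\sl absolutely simple} if its extension to an algebraic closure
$\bar{k}$ is simple.

Over finitely generated fields these modules are governed by Tate's
conjecture on homomorphisms and its version modulo $\ell$, both of
which are known.

\begin{thm}[Tate, Zarhin, Mori]
\label{tate}
Let $X$ and $Y$ be abelian varieties over a finitely generated
extension $K$ of $\F_p$.
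\begin{itemize}
\item[(i)] For every $\ell$, the $\Gal(K)$-module $V_{\ell}(X)$ is
semisimple and the natural map
$\Hom_K(X,Y)\otimes\Q_{\ell}\to\Hom_{\Gal(K)}(V_{\ell}(X),V_{\ell}(Y))$
is bijective.
\item[(ii)] For every sufficiently large $\ell$, the $\Gal(K)$-module
$X_{\ell}$ is semisimple and the natural map
$\Hom_K(X,Y)\otimes\F_{\ell}\to\Hom_{\Gal(K)}(X_{\ell},Y_{\ell})$
is bijective.
\end{itemize}
\end{thm}

For (i), see Tate \cite{Tate} when $K$ is finite, Zarhin \cite{Z76}
when $p>2$, and Mori's theorem \cite[Ch. XII, Th. 2.5]{MB} when
$p=2$. Part (ii) is due to Zarhin: see \cite[Th. 1.1]{Z77} for $p>2$
and \cite[Cor. 2.3(iii) and 2.7]{Z14} for all $p$.

Following \cite{Z13}, by a {\sl geometric field} of characteristic
$p$ we mean a finitely generated transcendental extension $L$ of
$\bar{\F}_p$. Theorem \ref{tate} is false over such a field, as a
constant ordinary elliptic curve shows. Nevertheless, in answer to a
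question of Gajda, Zarhin proved the following result
\cite[Th. 1.1]{Z13}. The purpose of this note is to simplify its
proof.

\begin{thm}
\label{main}
Let $X$ be a nonzero abelian variety over a geometric field $L$ of
characteristic $p$, with $\End_L(X)=\Z$.
\begin{itemize}
\item[(i)] The $\Gal(L)$-module $V_{\ell}(X)$ is absolutely simple for
every $\ell\ne p$.
\item[(ii)] The $\Gal(L)$-module $X_{\ell}$ is absolutely simple for
every sufficiently large $\ell$.
\end{itemize}
\end{thm}

Like the original proof, ours starts from Theorem \ref{tate} over a
finitely generated subfield of $L$. The problem is to carry absolute
simplicity through an infinite extension of the constant field,
uniformly in $\ell$. In \cite[Lemma 3.2]{Z13} this takes three steps,
which study the algebra $D$ of endomorphisms commuting with
$\Gal(L)$. The isotypic decomposition shows that $D$ is simple, Galois
theory shows that it is central, and the Skolem--Noether theorem shows
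that it consists of scalars.

We replace all three steps by one observation. Over an algebraically
closed coefficient field $k$, take an operator $u\in D$ whose class in
the {\sl quotient} $D/k$ is an eigenvector for the Galois action. Then
the Galois group permutes the eigenspaces of $u$, so each of them is a
proper submodule over a constant field extension of bounded degree.

\begin{rem}
The group-theoretic statement that results (Lemma \ref{key}) belongs
to classical Clifford theory; see \cite{Clifford} and, for finite
groups, \cite[Ch. 6]{Isaacs}. Our contribution is only its short
proof, which has two antecedents. Eigenvectors in $D$ itself are
isomorphisms between a representation and its twists, a familiar tool
in the study of restrictions \cite{GK}. Working modulo scalars is a
linear analogue of working modulo the center in the classical proof
that supersolvable groups are monomial \cite[Sect. 8.5]{Serre}.
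\end{rem}

For completeness we also prove the other three main results of
\cite{Z13} (Theorems 1.4, 1.6 and 1.9 there), grouped into two
statements. For these we only condense Zarhin's arguments. They are
not used in the proof of Theorem \ref{main}.

\begin{thm}
\label{isogeny}
Let $L$ and $X$ be as in Theorem \ref{main}, and let $Y$ be an abelian
variety over $L$. Assume that, as $\Gal(L)$-modules, either
$V_{\ell}(X)\cong V_{\ell}(Y)$ for some $\ell$, or
$X_{\ell}\cong Y_{\ell}$ for infinitely many $\ell$. Then there is an
$L$-isogeny $X\to Y$.
\end{thm}

\begin{thm}
\label{center}
Let $X$ be any nonzero abelian variety over a geometric field $L$ of
characteristic $p$, and denote the center of $\End_L(X)$ by $\ZZ$.
\begin{itemize}
\item[(i)] For every $\ell\ne p$, the $\Gal(L)$-module $V_{\ell}(X)$
is semisimple, and $\ZZ\otimes\Q_{\ell}$ contains the center of
$\End_{\Gal(L)}(V_{\ell}(X))$.
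\item[(ii)] For every sufficiently large $\ell$, the $\Gal(L)$-module
$X_{\ell}$ is semisimple, and $\ZZ\otimes\F_{\ell}$ contains the
center of $\End_{\Gal(L)}(X_{\ell})$.
\end{itemize}
\end{thm}

\begin{rem}
The statements in \cite{Z13} assume $p>2$. We can include $p=2$ only
because Theorem \ref{tate}(ii) was later extended to that case in
\cite{Z14}.
\end{rem}

Section \ref{rep} contains the eigenvector argument, and Section
\ref{proofs} applies it to abelian varieties.

\section{Representation theory}
\label{rep}

In this section $G$ is an abstract group, $H$ is a normal subgroup,
and $V$ is a representation of $G$ of finite dimension $d\ge 1$ over a
field $k$. For $n\ge 1$, let $G_n$ be the subgroup generated by $H$
and all $g^n$ with $g\in G$.

\begin{lem}[Clifford \cite{Clifford}]
\label{ss}
If $V$ is semisimple over $G$, then it is semisimple over $H$.
\end{lem}

\begin{proof}
We may take $V$ simple over $G$. If $W$ is a simple $H$-submodule,
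then so is every $gW$, and $V=\sum_{g\in G}gW$.
\end{proof}

\begin{lem}
\label{key}
Assume that $k$ is algebraically closed and $G/H$ is abelian, and put
$n=d!$. If $V$ is simple over $G_n$, then it is simple over $H$.
\end{lem}

\begin{proof}
Since $V$ is simple over $G$, it is semisimple over $H$ by Lemma
\ref{ss}. Suppose it is not simple over $H$. Then $D=\End_H(V)$
contains a nonscalar projection, so the vector space $D/k$ is nonzero.
The group $G$ acts on $D/k$ by conjugation, through the abelian group
$G/H$, and therefore has a common eigenvector there. In other words,
there is a nonscalar $u\in D$ such that for every $g\in G$
$$g^{-1}ug=a_gu+b_g \qquad\text{with } a_g\in k^{*},\ b_g\in k.$$
Thus $g$ carries $\ker(u-\lambda)$ onto $\ker(u-a_g\lambda-b_g)$ for
each $\lambda\in k$, and so permutes the eigenspaces of $u$. There are
at most $d$ eigenspaces, hence $g^n$ preserves each of them. So does
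$H$, because $u\in D$. An eigenspace of the nonscalar operator $u$ is
therefore a nonzero proper $G_n$-submodule of $V$, a contradiction.
\end{proof}

The next two comments are not needed in the sequel.

\begin{rem}
The lemma also holds with $n=d$, the value in \cite[Lemma 3.2]{Z13}.
Indeed, the distinct $G$-translates of an eigenspace have direct sum
$V$, so their number $r$ divides $d$. The stabilizer of that
eigenspace contains $H$, hence is normal of index $r$, hence contains
$G_d$.
\end{rem}

\begin{ex}
One cannot replace $D/k$ by $D$ in the proof. Let $k$ be algebraically
closed of characteristic $\ell$, and let $V$ have a basis $e_i$
indexed by $i\in\F_{\ell}$. Take for $H$ the diagonal group, and for
$G$ the group generated by $H$ and the shift $g:e_i\mapsto e_{i+1}$.
Then $D$ is the diagonal algebra, and the only eigenvectors of $g$ in
$D$ are scalars. However, the operator $u:e_i\mapsto ie_i$ satisfies
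$g^{-1}ug=u+1$.
\end{ex}

\section{Proofs of main results}
\label{proofs}

Choose a subfield $K\subset L$, finitely generated over $\F_p$, which
contains generators of $L$ over $\bar{\F}_p$ and over which the
abelian variety $X$ is defined (and $Y$ too, in Theorem
\ref{isogeny}). Then $L=K\bar{\F}_p$. Set
$$G=\Gal(K),\qquad H=\Gal(L),\qquad d=2\dim(X),\qquad n=d!.$$
The field $K\cap\bar{\F}_p$ is finite, so
$G/H=\Gal(L/K)\cong\hat{\Z}$, and $G_n$ is the preimage of
$n\hat{\Z}$. Hence $G_n=\Gal(K_n)$, where $K_n\subset L$ is the
constant field extension of $K$ of degree $n$. The field $K_n$ is
finitely generated and {\sl does not depend on $\ell$}.

Let $(k,V)$ stand either for $(\Q_{\ell},V_{\ell}(X))$ with $\ell$
arbitrary, or for $(\F_{\ell},X_{\ell})$ with $\ell$ sufficiently
large. Put $\bar{V}=V\otimes_k\bar{k}$. Theorem \ref{tate}, applied
over $K_n$, says that
\begin{equation}
\label{input}
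V \text{ is semisimple over } G_n
\quad\text{and}\quad \End_{G_n}(V)=\End_{K_n}(X)\otimes k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K_n\subset L$, we have $\End_{K_n}(X)=\Z$. By \eqref{input},
$V$ is a semisimple $G_n$-module whose only endomorphisms are scalars.
Such a module is absolutely simple, by the density theorem
\cite[Ch. XVII, Sect. 3]{Lang}. So $\bar{V}$ is simple over $G_n$, and
Lemma \ref{key} shows that it is simple over $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
Either hypothesis gives $\dim(Y)=\dim(X)$. Let $W$ be $V_{\ell}(Y)$ or
$Y_{\ell}$ according to the case, with $\ell$ chosen so that there is
an $H$-isomorphism $u:V\to W$. In the second case we also take $\ell$
large enough for Theorem \ref{main}(ii), and for Theorem
\ref{tate}(ii) applied to $X$ and $Y$ over $K_n$.

By Theorem \ref{main}, $\Hom_H(V,W)=ku$. This line is $G$-stable, so
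$gug^{-1}=c(g)u$ for a character $c:G/H\to k^{*}$. The Weil pairing
shows that the $G$-modules $V$ and $W$ have the same determinant,
namely the $(d/2)$th power of the $\ell$-adic cyclotomic character, or
its reduction modulo $\ell$. Taking determinants gives $c^d=1$. As $d$
divides $n$, the map $u$ is $G_n$-equivariant.

By Theorem \ref{tate}, some $f\in\Hom_{K_n}(X,Y)$ therefore induces a
nonzero map $V\to W$. This map is a multiple of $u$, hence injective.
So, over an algebraic closure, $\ker(f)$ contains no nonzero abelian
subvariety. Thus $\ker(f)$ is finite, and $f$ is an isogeny defined
over $K_n\subset L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
By \eqref{input} and Lemma \ref{ss}, applied to $H\subset G_n$, the
$H$-module $V$ is semisimple. So is $\bar{V}$, because $k$ is perfect.
The center of $\End_H(\bar{V})=\End_H(V)\otimes_k\bar{k}$ is then
spanned by the projections onto the isotypic components of $\bar{V}$.
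There are at most $d$ such projections and $G$ permutes them by
conjugation, so they commute with $G_n$.

Put $R=\End_L(X)$. By what precedes and \eqref{input}, a central
element $z$ of $\End_H(V)$ satisfies
$$z\in\End_{G_n}(V)\subset R\otimes k\subset\End_H(V).$$
Hence $z$ lies in the center of $R\otimes k$. Finally, $\ZZ$ is the
kernel of the commutator map $R\to\Hom_{\Z}(R,R)$, a map between free
$\Z$-modules of finite rank. Taking this kernel commutes with
tensoring by $\Q_{\ell}$, and with tensoring by $\F_{\ell}$ whenever
the cokernel has no $\ell$-torsion. So the center of $R\otimes k$ is
$\ZZ\otimes k$, after discarding finitely many more primes in case
(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Clifford} A. H. Clifford, {\em Representations induced in an
invariant subgroup}. Ann. of Math. (2) {\bf 38} (1937), 533--550.

\bibitem{GK} S. S. Gelbart, A. W. Knapp, {\em
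$L$-indistinguishability and $R$ groups for the special linear group}.
Adv. Math. {\bf 43} (1982), 101--121.

\bibitem{Isaacs} I. M. Isaacs, Character theory of finite groups.
Academic Press, New York, 1976.

\bibitem{Lang} S. Lang, Algebra, revised third edition. Springer, New
York, 2002.

\bibitem{MB} L. Moret-Bailly, Pinceaux de vari\'et\'es ab\'eliennes.
Ast\'erisque {\bf 129} (1985).

\bibitem{Mumford} D. Mumford, Abelian varieties, second edition.
Oxford University Press, London, 1974.

\bibitem{Serre} J.-P. Serre, Linear representations of finite groups.
Springer, New York, 1977.

\bibitem{Tate} J. Tate, {\em Endomorphisms of abelian varieties over
finite fields}. Invent. Math. {\bf 2} (1966), 134--144.

\bibitem{Z76} Yu. G. Zarhin, {\em Abelian varieties in characteristic
$p$}. Math. Notes {\bf 19} (1976), 240--244.

\bibitem{Z77} Yu. G. Zarhin, {\em Endomorphisms of abelian varieties
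and points of finite order in characteristic $p$}. Math. Notes
{\bf 21} (1977), 415--419.

\bibitem{Z13} Yu. G. Zarhin, {\em Homomorphisms of abelian varieties
over geometric fields of finite characteristic}. J. Inst. Math.
Jussieu {\bf 12} (2013), 225--236; arXiv:1012.5083. Numbering is that
of the preprint.

\bibitem{Z14} Yu. G. Zarhin, {\em Abelian varieties over fields of
finite characteristic}. Cent. Eur. J. Math. {\bf 12} (2014), 659--674;
arXiv:1301.5594. Numbering is that of the preprint.

\end{thebibliography}

\end{document}
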